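# A short proof of completeness for the logic of bounds in weighted transition systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hansen, Larsen, Mardare and Pedersen axiomatised a modal logic of lower and upper bounds on transition weights, and proved completeness and the finite model property. We give a short proof of both results for the same axioms. We rewrite the bound operators as diamonds $\Diamond_J\varphi$, meaning "some transition with weight in $J$ leads to $\varphi$". The axioms imply that such a diamond splits over finite covers of $\varphi$ and over finite covers of $J$. The first splitting supplies the target of a transition, and the second supplies its weight. The only outside result used is Lindenbaum's lemma.

## 1. The theorem

A *weighted transition system* (WTS) consists of a nonempty set $S$ of states, a set of transitions $s\xrightarrow{w}t$ with $s,t\in S$ and real weights $w\ge 0$, and a set $\ell(s)$ of atomic propositions for each state $s$. Formulas are given by

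$$\varphi::=p\mid\neg\varphi\mid\varphi\wedge\varphi\mid L_r\varphi\mid M_r\varphi\qquad(r\in\mathbb Q_{\ge0}),$$

where $p$ ranges over a countable set of atomic propositions. The connectives $\bot,\vee,\to,\leftrightarrow$ are the usual abbreviations.

We have $s\models p$ iff $p\in\ell(s)$, and the Boolean connectives are classical. Let $\theta(s,\varphi)$ be the set of weights of transitions from $s$ to states satisfying $\varphi$. Then

$$s\models L_r\varphi\iff\emptyset\ne\theta(s,\varphi)\subseteq[r,\infty),$$

$$s\models M_r\varphi\iff\emptyset\ne\theta(s,\varphi)\subseteq[0,r].$$

These are the conditions $\inf\theta\ge r$ and $\sup\theta\le r$ of [1, 2], both of which are false there when $\theta$ is empty.

The proof system of [1, 2] consists of classical propositional logic and the following axioms and rules.

| Name | Axiom or rule |
|---|---|
| A1 | $\neg L_0\bot$ |
| A2 | $L_q\varphi\to L_r\varphi$, for $r<q$ |
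| A2′ | $M_q\varphi\to M_r\varphi$, for $q<r$ |
| A3 | $L_r\varphi\wedge L_q\psi\to L_{\min(r,q)}(\varphi\vee\psi)$ |
| A3′ | $M_r\varphi\wedge M_q\psi\to M_{\max(r,q)}(\varphi\vee\psi)$ |
| A4 | $L_r(\varphi\vee\psi)\to L_r\varphi\vee L_r\psi$ |
| A5 | $\neg L_0\psi\to(L_r\varphi\to L_r(\varphi\vee\psi))$ |
| A5′ | $\neg L_0\psi\to(M_r\varphi\to M_r(\varphi\vee\psi))$ |
| A6 | $L_q\varphi\to\neg M_r\varphi$, for $r<q$ |
| A7 | $M_r\varphi\to L_0\varphi$ |
| R1 | from $\vdash\varphi\to\psi$ infer $\vdash L_r\psi\wedge L_0\varphi\to L_r\varphi$ |
| R1′ | from $\vdash\varphi\to\psi$ infer $\vdash M_r\psi\wedge L_0\varphi\to M_r\varphi$ |
| R2 | from $\vdash\varphi\to\psi$ infer $\vdash L_0\varphi\to L_0\psi$ |

A formula $\rho$ is *consistent* if $\nvdash\neg\rho$.

**Theorem.** *Every consistent formula $\rho$ is true at some state of a finite WTS. Consequently, every valid formula is provable.*

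*If $\rho$ has $n$ subformulas and contains $m$ distinct operators $L_r$, $M_r$, then the WTS can be chosen with at most $2^n$ states and at most $m+1$ distinct weights, all rational.*

### Previous work and what is new

The first paragraph of the theorem is due to Hansen, Larsen, Mardare and Pedersen [1], extending their conference paper with Xue [3]. Pedersen's thesis [2] collects four papers, and this is the theorem it calls its main result (Paper A, "Finite Model Property and Completeness"). The proof in [1, 2] is the simplest earlier proof I know of. It is a filtration argument on the ultrafilters of a bounded-depth Lindenbaum algebra. There is also a general coalgebraic finite model construction [4], but applying it would first require a proof of one-step completeness for these axioms.

What is new here is the proof. It reduces all thirteen axioms and rules to one covering lemma, and then defines the transitions by a single condition that treats lower and upper bounds alike. The size bounds are a by-product. Section 4 compares the two proofs.

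Several ingredients are familiar. Building a finite model from the consistent choices of subformulas is standard [5, 6]. Diamonds indexed by numerical thresholds occur in weighted modal logic [7] and in distance logics [8]. Part (b) of the lemma is analogous to the union axiom of dynamic logic, and its use of A6 to compare a largest lower bound with a least upper bound comes from [1, 2].

## 2. The covering lemma

We write MCS for a maximal consistent set of formulas of the whole language. An MCS contains all theorems, is closed under modus ponens, and respects the Boolean connectives. Lindenbaum's lemma [5, Chapter 4] says that every consistent formula belongs to an MCS. Hence a formula that belongs to every MCS is provable.

Let $B$ stand for an operator $L_r$ or $M_r$, and let $J_B$ be the set of weights it forbids:

$$J_{L_r}=[0,r),\qquad J_{M_r}=(r,\infty).$$

Call these sets, together with $[0,\infty)$, *rays*. The empty set $[0,0)$ is included. For each ray, introduce an abbreviation:

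$$\Diamond_{[0,\infty)}\varphi:=L_0\varphi,\qquad \Diamond_{J_B}\varphi:=L_0\varphi\wedge\neg B\varphi.$$

Directly from the semantics, for every ray $J$,

$$s\models\Diamond_J\varphi\iff s\xrightarrow{w}t\text{ for some }w\in J\text{ and some }t\models\varphi.\tag{1}$$

The implication $B\varphi\to L_0\varphi$ is valid, and it is provable by A2 or A7. So the following equivalence is both valid and provable:

$$B\varphi\ \leftrightarrow\ \big(\Diamond_{[0,\infty)}\varphi\wedge\neg\Diamond_{J_B}\varphi\big).\tag{2}$$

**Covering Lemma.** *Let $\Gamma$ be an MCS with $\Diamond_J\varphi\in\Gamma$, and let $k\ge0$.*

*(a) If $\vdash\varphi\to\varphi_1\vee\dots\vee\varphi_k$, then $\Diamond_J\varphi_i\in\Gamma$ for some $i$.*

*(b) If $J\subseteq K_1\cup\dots\cup K_k$ for rays $K_i$, then $\Diamond_{K_i}\varphi\in\Gamma$ for some $i$.*

For $k=0$ the disjunction is $\bot$ and the union is empty, and the lemma says that neither hypothesis can hold.

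*Proof of (a).* By induction on $k$, it suffices to check three facts.

1. $\Diamond_J\bot\notin\Gamma$.
2. If $\vdash\psi\to\chi$ and $\Diamond_J\psi\in\Gamma$, then $\Diamond_J\chi\in\Gamma$.
3. If $\Diamond_J(\psi\vee\chi)\in\Gamma$, then $\Diamond_J\psi\in\Gamma$ or $\Diamond_J\chi\in\Gamma$.

For $J=[0,\infty)$ these are A1, R2 and A4. Now let $J=J_B$. Fact 1 again follows from A1. In Fact 2, $\Gamma$ contains $L_0\psi$ and $\neg B\psi$. It therefore contains $L_0\chi$ by R2, and $\neg B\chi$ by R1 or R1′.

For Fact 3, suppose that neither $\Diamond_J\psi$ nor $\Diamond_J\chi$ is in $\Gamma$. By A4, $\Gamma$ contains $L_0\psi$ or $L_0\chi$. Fact 2 lets us swap the disjuncts, so assume $L_0\psi\in\Gamma$. Then $B\psi\in\Gamma$. Also, $\Gamma$ contains $\neg L_0\chi$ or $B\chi$. Apply A5 or A5′ in the first case, and A3 or A3′ in the second. We get $B(\psi\vee\chi)\in\Gamma$, contradicting $\Diamond_J(\psi\vee\chi)\in\Gamma$.

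*Proof of (b).* Suppose that no $\Diamond_{K_i}\varphi$ is in $\Gamma$. Since $L_0\varphi\in\Gamma$, each $K_i$ is either $[0,q)$ with $L_q\varphi\in\Gamma$, or $(q,\infty)$ with $M_q\varphi\in\Gamma$. Let $a$ be the largest $q$ of the first kind, or $0$ if there is none. Let $b$ be the least $q$ of the second kind, or $\infty$ if there is none. Then

$$J\subseteq[0,a)\cup(b,\infty),$$

with $L_a\varphi\in\Gamma$, and with $M_b\varphi\in\Gamma$ if $b$ is finite. By A6, $a\le b$, so neither $a$ nor $b$ lies in $J$. In particular $J\neq[0,\infty)$.

If $J=[0,r)$, then $r\le a$, and A2 gives $L_r\varphi\in\Gamma$. If $J=(r,\infty)$, then $b$ is finite and $b\le r$, and A2′ gives $M_r\varphi\in\Gamma$. Either conclusion contradicts $\Diamond_J\varphi\in\Gamma$. ∎

## 3. Proof of the theorem

Let $\rho$ be consistent, and let $\Sigma$ be its set of subformulas. Let $\mathcal J$ consist of $[0,\infty)$ and the rays $J_B$ for the operators $B$ occurring in $\rho$.

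**States.** Call two MCSs equivalent if they contain the same members of $\Sigma$. Let $S$ contain one representative of each class, so $|S|\le2^n$. For $\Delta\in S$, let $\widehat\Delta$ be the conjunction of the formulas in $\Sigma\cap\Delta$ and the negations of those in $\Sigma\setminus\Delta$. An MCS contains $\widehat\Delta$ exactly when it is equivalent to $\Delta$. Hence, for $\varphi\in\Sigma$,

$$\vdash\ \varphi\leftrightarrow\bigvee\{\widehat\Delta:\Delta\in S,\ \varphi\in\Delta\},\tag{3}$$

because the two sides belong to the same MCSs.

**Weights.** Call two weights equivalent if they lie in the same members of $\mathcal J$. Each of the $m$ rays $J_B$ cuts $[0,\infty)$ at one rational point. So the classes are at most $m+1$ intervals, each containing a rational. Let $W$ contain one rational representative of each class.

**The model.** Label each $\Gamma\in S$ with the atomic propositions in $\Gamma\cap\Sigma$. For $\Gamma,\Delta\in S$ and $w\in W$, put

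$$\Gamma\xrightarrow{w}\Delta\quad\iff\quad\Diamond_K\widehat\Delta\in\Gamma\ \text{ for every }K\in\mathcal J\text{ containing }w.$$

**Claim.** *For $\Gamma\in S$, $\varphi\in\Sigma$ and $J\in\mathcal J$,*

$$\Diamond_J\varphi\in\Gamma\iff\Gamma\xrightarrow{w}\Delta\text{ for some }w\in J\text{ and some }\Delta\ni\varphi.$$

Suppose that such a transition exists. Then $\Diamond_J\widehat\Delta\in\Gamma$ by definition. Since $\vdash\widehat\Delta\to\varphi$, part (a) of the lemma gives $\Diamond_J\varphi\in\Gamma$.

Conversely, suppose that $\Diamond_J\varphi\in\Gamma$. By (3) and part (a), there is $\Delta\in S$ with $\varphi\in\Delta$ and $\Diamond_J\widehat\Delta\in\Gamma$. By part (b), the rays $K\in\mathcal J$ with $\Diamond_K\widehat\Delta\notin\Gamma$ do not cover $J$. Choose $w\in J$ outside all of them. Replacing $w$ by its representative, we may assume $w\in W$. Then $\Gamma\xrightarrow{w}\Delta$, which proves the claim.

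**Truth.** We show by induction on $\varphi\in\Sigma$ that, for all $\Gamma\in S$,

$$\Gamma\models\varphi\iff\varphi\in\Gamma.$$

The atomic and Boolean cases are immediate. Consider $B\varphi\in\Sigma$. By (1), the induction hypothesis for $\varphi$, and the claim,

$$\Gamma\models\Diamond_J\varphi\iff\Diamond_J\varphi\in\Gamma\qquad\text{for all }J\in\mathcal J.$$

Take $J=[0,\infty)$ and $J=J_B$. Since (2) is both valid and provable, $\Gamma\models B\varphi$ iff $B\varphi\in\Gamma$.

**Conclusion.** The consistent formula $\rho$ belongs to an MCS, and hence to its representative in $S$. So $\rho$ is true at that state. Finally, if $\nvdash\varphi$, then $\neg\varphi$ is consistent and therefore has a model, so $\varphi$ is not valid. ∎

## 4. Comparison with the earlier proof

We compare with the proof as presented in [2, Paper A].

**Finiteness.** The earlier proof defines a fragment of the language from the granularity, numerical range and modal depth of $\rho$. It then proves by induction on depth that the Lindenbaum algebra of this fragment is finite. Here finiteness holds simply because $\Sigma$ is finite. The model is also much smaller. For $\rho=L_0\cdots L_0p$ with $d$ operators, the earlier fragment contains every basic modal formula in $p$ of depth at most $d$. Its number of ultrafilters therefore grows as a tower of exponentials in $d$, whereas our model has at most $2^{d+1}$ states.

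**Transitions.** The earlier proof assigns a least and a greatest weight to each pair of states. This takes three cases, a lemma excluding a fourth case, and a lemma showing that the two weights are correctly ordered. Here a single condition defines all transitions, and there is no well-formedness requirement to check.

**The truth lemma.** The operators $L_r$ and $M_r$ each combine an existential and a universal assertion. The earlier proof handles both assertions in each direction for $L_r$, invoking the axioms along the way, and leaves $M_r$ as similar. Here (2) separates the two assertions at the outset. The two short paragraphs proving the claim then cover both operators, and Section 3 makes no further appeal to the individual modal axioms.

**Modal depth.** The earlier definition of transitions asks whether an ultrafilter contains $L_r\chi$, where $\chi$ is the characteristic formula of another ultrafilter. That formula can exceed the depth bound of the fragment, so the definition as printed needs an adjustment. The issue does not arise here, since each state is an MCS of the whole language and so decides every formula $\Diamond_K\widehat\Delta$.
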